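\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb{C}}}
\def\NN{{\mathbb{N}}}
\def\SS{{\mathcal{S}}}

\begin{document}

\title[Orthogonality preservers without surjectivity]{Automatic continuity of
orthogonality preservers on JB$^*$-triples without surjectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every additive orthogonality preserving map from an atomic
JBW$^*$-triple or a weakly compact JB$^*$-triple without rank-one summands into
any JB$^*$-triple is continuous. The map need not be linear, injective or
surjective. We also determine all JB$^*$-triples $E$ for which this conclusion
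holds: they are those with no non-zero orthogonality preserving linear
functional. All orthogonality preserving linear maps on $E$ are continuous if and
only if all such functionals are. Both criteria remain valid for maps into normed
spaces satisfying $\|T(a+b)\|\leq\lambda\max\{\|Ta\|,\|Tb\|\}$ for orthogonal $a,b$,
where $\lambda<\sqrt2$. The constant $\sqrt2$ is sharp.
\end{abstract}

\maketitle

\section{Introduction}

The automatic continuity of orthogonality preservers was first understood for
spaces of continuous functions. K. Jarosz \cite{Jar} showed that a linear
bijection between $C(K)$-spaces which preserves disjointness of supports is
continuous. Bijectivity matters here, since an infinite compact space $K$ always
carries discontinuous disjointness preserving functionals on $C(K)$. L. G. Brown
and N.-C. Wong \cite{BW} showed that such functionals arise from prime ideals.
D. Cabezas and A. M. Peralta \cite{CP} extended Jarosz's theory to commutative
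JB$^*$-triples.\smallskip

Elements $a,b$ of a JB$^*$-triple are \emph{orthogonal}, written $a\perp b$, when
$L(a,b)=0$. In a C$^*$-algebra this means $ab^*=b^*a=0$. A map $T$ is
\emph{orthogonality preserving} if $a\perp b$ implies $Ta\perp Tb$, and
\emph{biorthogonality preserving} if the converse holds as well. M. Burgos,
J. J. Garc\'es and A. M. Peralta proved that biorthogonality preserving linear
surjections are continuous between von Neumann algebras and between compact
C$^*$-algebras \cite{BGP1}. In \cite[Theorems 4.11 and 5.2]{BGP2}, the starting
point of this paper, they did the same for weakly compact JB$^*$-triples without
infinite dimensional rank-one summands, and for atomic JBW$^*$-triples without
rank-one factors. T. Oikhberg, A. M. Peralta and M. Ram\'{\i}rez \cite{OPR}
replaced orthogonality in the range by a norm inequality, and treated linear
bijections from von Neumann algebras and compact C$^*$-algebras onto Banach
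spaces.\smallskip

Less is known without surjectivity. Orthogonality preserving linear maps are
continuous on a unital C$^*$-algebra spanned by its projections \cite{BGP1}, and
there is a related theorem for non-commutative $L^p$-spaces over semifinite
factors \cite{OP}. A general JB$^*$-triple may have no non-zero tripotents, so
arguments based on projections are not available.\smallskip

In this paper we remove surjectivity, injectivity, homogeneity and preservation in
the reverse direction, and we allow the domain to be any JB$^*$-triple. The range
may be any real normed space. For $\lambda\geq1$, call an additive map $T$ from a
JB$^*$-triple $E$ into such a space an \emph{$M_\lambda$-map} if
\begin{equation}\label{eq M}
\|T(a+b)\|\leq\lambda\max\{\|Ta\|,\|Tb\|\}\quad\hbox{whenever }a\perp b .
\end{equation}
Every additive orthogonality preserving map into a JB$^*$-triple is an $M_1$-map.
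We associate with $E$ an explicit ideal $R(E)$, not necessarily closed, and prove
that every $M_\lambda$-map with $\lambda<\sqrt2$ is bounded on $R(E)$ (Theorem
\ref{t main}). This leads to two exact criteria (Theorems \ref{t additive} and
\ref{t linear}):
\begin{enumerate}[$(1)$]
\item All additive orthogonality preserving maps on $E$ are continuous if and only
if $E$ has no non-zero orthogonality preserving linear functional, if and only if
$R(E)=E$.
\item All linear orthogonality preserving maps on $E$ are continuous if and only
if all orthogonality preserving linear functionals on $E$ are continuous, if and
only if $R(E)$ is closed and has finite codimension.
\end{enumerate}
Thus a discontinuous preserver exists only when a scalar-valued one does. The same
criteria hold for $M_\lambda$-maps with $\lambda<\sqrt2$, and they fail for
$\lambda=\sqrt2$.\smallskip

Section 2 fixes notation. In Section 3 we construct $R(E)$, and in Section 4 we
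prove the boundedness theorem. The gliding hump arguments there follow the pattern
of \cite{BC}; see \cite{Cu} for seminorms on C$^*$-algebras and \cite{PR} for
derivations on JB$^*$-triples. Section 5 contains the two criteria. In Section 6
we show that $R(E)=E$ for JBW$^*$-triples without type I$_1$ summands, for weakly
compact JB$^*$-triples without rank-one summands, and for unital JB$^*$-algebras
without characters. We then recover the continuity theorems of \cite{BGP2},
including the case in which finite dimensional rank-one summands are present.

\section{Notation and preliminaries}

Let $E$ be a JB$^*$-triple \cite{Ka}. We write $L(a,b)v=\{a,b,v\}$,
$Q(a,b)v=\{a,v,b\}$, $Q(a)=Q(a,a)$ and
$$B(a,b)=I-2L(a,b)+Q(a)Q(b).$$
We have $\|\{a,b,c\}\|\leq\|a\|\|b\|\|c\|$ \cite{FR}, injective triple homomorphisms
are isometric, and $B(c,c)$ is invertible when $\|c\|<1$ \cite{Ka}. We use the
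Jordan identity
\begin{equation}\label{eq J}
[L(a,b),L(x,y)]=L(\{a,b,x\},y)-L(x,\{b,a,y\})
\end{equation}
and three of its consequences (\cite{Lo}, linearised JP13, JP26 and JP35):
\begin{align}
Q(x,x')Q(y,z)&=L(x,y)L(x',z)+L(x',y)L(x,z)-L(\{x,y,x'\},z),\label{eq QQ}\\
Q(B(c,d)x)&=B(c,d)Q(x)B(d,c),\label{eq QB}\\
B(c,d)^{-1}&=B(c^d,-d),\qquad c^d:=B(c,d)^{-1}(c-Q(c)d).\label{eq inv}
\end{align}
In \eqref{eq inv} it is assumed that $B(c,d)$ is invertible.\smallskip

A subspace $V$ of $E$ is \emph{invariant} if $\{E,E,V\}\subseteq V$. By
\eqref{eq QQ} it is then stable under all the operators $Q(c)Q(d)$ and $B(c,d)$.
It is an \emph{ideal} if also $\{E,V,E\}\subseteq V$, and an \emph{inner ideal} if
$\{V,E,V\}\subseteq V$. These subspaces are not assumed to be closed, but
\emph{subtriples} are. Closed invariant subspaces are ideals
\cite[Proposition 1.3]{BuChu}.\smallskip

The subtriple $E_x$ generated by $x$ is isomorphic to $C_0(\Omega_x)$, where
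$\Omega_x\subseteq(0,\|x\|]$, the set $\Omega_x\cup\{0\}$ is compact, and $x$
corresponds to the identity function $t$ \cite{Ka}. We write $f(x)$ for the element
corresponding to $f$. In particular $x^{[\alpha]}$ corresponds to $t^\alpha$, and
$x_\varepsilon$ to $\max\{t-\varepsilon,0\}$.\smallskip

Let $r(x)\in E^{**}$ be the range tripotent of $x$. The closed inner ideal
generated by $x$ is
$$E(x)=\overline{Q(x)E}=E\cap E^{**}_2(r(x)).$$
It is a JB$^*$-algebra with bidual $E_2^{**}(r(x))$ and involution $Q(r(x))$, and
$x$ is strictly positive in it \cite{BCZ}. Thus $(x^{1/n})$ is an approximate
identity for $E(x)$. A JB$^*$-algebra generated by two self-adjoint elements is a
Jordan $^*$-subalgebra of a C$^*$-algebra (the Shirshov--Cohn theorem, see \cite{Wr}
and \cite[7.2.5]{HS}). As usual, $U_xy=2x\circ(x\circ y)-x^2\circ y$.\smallskip

Orthogonality is symmetric, and the annihilator $S^\perp$ of any subset $S$ is a
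closed inner ideal. If $a\perp b$, then $\|a+b\|=\max\{\|a\|,\|b\|\}$ and
$E^{**}_2(r(a))\perp E^{**}_2(r(b))$ (see \cite{BFGMP,BGP2}). In that case we put
$p=r(a)$ and $q=r(b)$. The \emph{Peirce decomposition attached to $(a,b)$} is
$$M:=E^{**}_2(p+q)=M_{11}\oplus M_{12}\oplus M_{22},$$
where $M_{11}=E_2^{**}(p)$, $M_{22}=E_2^{**}(q)$ and
$M_{12}=E_1^{**}(p)\cap E_1^{**}(q)$. Let $P_{12}$ be the joint Peirce projection of
$E^{**}$ onto $M_{12}$. For $a'\in M_{11}$, $b'\in M_{22}$ and $v\in E^{**}$ we have
$$\{a',v,b'\}=\{a',P_{12}v,b'\}\in M_{12}.$$
The elements $a,b$ are positive in the JB$^*$-algebra $E(a+b)=E\cap M$.\smallskip

A \emph{cut-off of $x$ at level $\varepsilon>0$} is an element $a=f(x)$, where
$0\leq f\leq1$, $f$ vanishes near $0$, and $f=1$ on $[\varepsilon,\infty)$. It satisfies
\begin{equation}\label{eq cut}
B(a,a)E\perp E(x_\varepsilon).
\end{equation}
Indeed, write $a=u+a_0$ in $E_x^{**}$, where $u$ is the characteristic function of
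$\{f=1\}$. Then $a_0\perp u$ and $E(x_\varepsilon)\subseteq E_2^{**}(u)$. By Peirce
arithmetic, $B(a,a)$ vanishes on $E_2^{**}(u)$ and preserves $E_0^{**}(u)$. On
$E_1^{**}(u)$ we have $2L(a,a)=I+2L(a_0,a_0)$ and $Q(a)=2Q(u,a_0)$. There
\eqref{eq QQ} gives $Q(a)^2=2L(a_0,a_0)$, so $B(a,a)$ vanishes on $E_1^{**}(u)$ too.
This proves \eqref{eq cut}.\smallskip

Finally, $\SS$ denotes the Cartan factor of symmetric complex $2\times2$ matrices.
We put $\sigma_1=e_{12}+e_{21}$ and $\sigma_3=e_{11}-e_{22}$. For a unitary $u\in M_2(\CC)$,
the map $m\mapsto umu^t$ is an automorphism of $\SS$. By the Takagi factorisation,
these automorphisms act transitively on the minimal tripotents of $\SS$ and on its
unitaries. The latter are the extreme points of the unit ball of $\SS$.

\section{Doubled elements and the ideal $R(E)$}

We say that $y\in E$ is \emph{doubled}, with \emph{partner} $b$, if
$$y\perp b\quad\hbox{and}\quad y=Q(z)b\ \hbox{ for some }z\in E .$$
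Scalar multiples of doubled elements are doubled. We define $R(E)$ as the set of
finite sums of doubled elements, and abbreviate it to $R$.\smallskip

A \emph{cone} in $E$ is the range of an isometric triple homomorphism
$\Phi:C_0(\Omega,\SS)\to E$, with $\Omega$ locally compact. Its \emph{corners} are the
subtriples $\Phi(C_0(\Omega)\otimes e)$, where $e$ is a minimal tripotent of $\SS$. For
$0\leq f\in C_0(\Omega)$ we have
\begin{equation}\label{eq swap}
f\otimes e_{11}=Q(f^{1/3}\otimes\sigma_1)(f^{1/3}\otimes e_{22}),
\end{equation}
and the same holds with $e_{11}$ and $e_{22}$ interchanged. Since $\SS$ is spanned
by its minimal tripotents, every cone is contained in $R$.

\begin{lem}\label{l square zero}
Let $y$ be an element of a JB$^*$-algebra with $y^2=0$ or, equivalently,
$y\perp y^*$. The JB$^*$-subalgebra generated by $y$ is a cone
$\Phi(C_0(\Omega_y,\SS))$, where, for $f\geq0$,
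$$\Phi(f\otimes e_{11})=f(y),\quad \Phi(f\otimes e_{22})=f(y)^*,\quad
\Phi(f\otimes\sigma_1)=\bigl(2f(y)\circ f(y)^*\bigr)^{1/2}.$$
\end{lem}

\begin{proof}
By the Shirshov--Cohn theorem we may work in a C$^*$-algebra, where both
hypotheses say that $yy=0$. The C$^*$-algebra generated by $y$ is then
$C_0(\Omega_y,M_2(\CC))$, with $y=t\otimes e_{12}$. The JB$^*$-algebra generated by $y$
consists of the functions whose two diagonal entries agree. Take $\Phi(F)=F\sigma_1$.
\end{proof}

\begin{lem}\label{l doubled}
Let $y$ be doubled with partner $b$. There is $s\in E$ such that
$E(y)\subseteq E(s)$ and the involution of $E(s)$ maps $E(y)$ into $E(b)$.
Consequently, every $y'\in E(y)$ has square zero in $E(s)$, is doubled, and lies in
a cone which has a corner contained in $E(b)$.
\end{lem}

\begin{proof}
Write $y=Q(z)b$ and use the Peirce decomposition attached to $(y,b)$. Let
$P_{12}z=x+ix'$, with $x,x'\in M_{12}$ self-adjoint. The $M_{11}$-component of $Q(z)b$
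is $Q(P_{12}z)b$. Since $y\in M_{11}$ is self-adjoint, it follows that
$$y=U_xb-U_{x'}b\leq U_xb .$$
Put $c=b^{1/3}$. The element $\{y,z,c\}=\{y,x,c\}-i\{y,x',c\}$ belongs to $E(y+b)$.
Hence so does the self-adjoint element $s=2\{y,x,c\}\in M_{12}$. Apply the
Shirshov--Cohn theorem to $x$ and $y-b$. In the resulting C$^*$-algebra $yc=cy=0$
and $s=yxc+cxy$, so
$$y^3\leq U_yU_xb=U_sc\leq\|c\|s^2 .$$
Let $\sigma=r(s)$. The last inequality gives $p\leq\sigma^2$, and therefore
$E(y)\subseteq E(s)$. As $M_{12}$ is a weak$^*$ closed subtriple, $\sigma\in M_{12}$,
and so $Q(\sigma)M_{11}\subseteq M_{22}$. Since $Q(\sigma)$ preserves $E(s)$, it maps
$E(y)$ into $E\cap M_{22}=E(b)$.\smallskip

Each $y'\in E(y)$ is thus orthogonal to its adjoint in $E(s)$. Now apply Lemma
\ref{l square zero} and \eqref{eq swap}.
\end{proof}

\begin{lem}\label{l off diagonal}
Let $a\perp b$ and $w\in\{E(a),E,E(b)\}$. Then $w=s+is'$, where
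$\|s\|,\|s'\|\leq\|w\|$ and each of $s,s'$ lies in a cone having a corner contained in
$E(b)$. In particular, $w\in R$.
\end{lem}

\begin{proof}
Use the Peirce decomposition attached to $(a,b)$, and put $A=E(a+b)$. Then
$w\in A\cap M_{12}$, and the same is true of its real and imaginary parts. So let
$s\in A\cap M_{12}$ be self-adjoint. We have $s^2=k_1+k_2$, where $k_1=U_sq\in M_{11}$
and $k_2=U_sp\in M_{22}$. The sequence $U_s(a^{1/n}+b^{1/n})$ converges in norm to
$s^2$. Projecting onto $M_{22}$ gives $k_2=\lim U_s(a^{1/n})\in E(b)$. Hence
$k:=k_1^{1/2}-k_2^{1/2}$ lies in $A$.\smallskip

Apply the Shirshov--Cohn theorem to $s$ and the symmetry $p-q$. These elements
anticommute, and $k=(p-q)|s|$. Thus $k^2=s^2$ and $k\circ s=0$. The element
$y=\frac12(k+is)$ has square zero, and $2y\circ y^*=s^2$. The cone $\Phi$ given by
Lemma \ref{l square zero} contains $s$, and
$$k_2^{1/2}=\tfrac12(|s|-k)=\Phi\bigl(t\otimes\tfrac12(\sigma_1-1)\bigr).$$
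Since $\frac12(\sigma_1-1)$ is a minimal tripotent, the subtriple generated by
$k_2^{1/2}$ is a corner. It is contained in $E(b)$.
\end{proof}

\begin{proposition}\label{p ideal}
Suppose that $g=B(c,d)$ and $g'=B(d,c)$ are invertible. If $y$ is doubled with
partner $b$, then $gy$ is doubled with partner $g'^{-1}b$, and
$E(g'^{-1}b)=g'^{-1}E(b)$. Moreover, $R$ is an ideal of $E$.
\end{proposition}

\begin{proof}
Let $y=Q(z)b$. By \eqref{eq QB} and its polarisation,
$$Q(gz)g'^{-1}b=gy\quad\hbox{and}\quad L(gy,g'^{-1}b)=gL(y,b)g^{-1}=0 .$$
The same identity gives $g'E(x)=E(g'x)$ for every $x$. This proves the first
assertion.\smallskip

For small $c,d$, the element $4L(c,d)y=B(-c,d)y-B(c,d)y$ therefore lies in $R$. So
$R$ is invariant. The element $y_1=y^{[1/3]}$ is doubled by Lemma \ref{l doubled},
and hence $Q(c)y=Q(c)Q(y_1)y_1\in R$ for every $c$. Polarisation gives
$\{E,R,E\}\subseteq R$.
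\end{proof}

\section{Boundedness of orthogonality preservers on $R(E)$}

Throughout this section, $T$ is an $M_\lambda$-map on a JB$^*$-triple $E$, with
$1\leq\lambda<\sqrt2$. We put
$$N(x)=\|Tx\|,\qquad \kappa=\frac1{2-\lambda},\qquad
\gamma=\frac{\lambda}{1-\lambda/\sqrt2}.$$
For a subspace $V$, let $\|T|_V\|=\sup\{N(x):x\in V,\ \|x\|\leq1\}$. An additive map
is homogeneous over the rationals. Hence $\|T|_V\|$ is finite if and only if $T$ is
continuous on $V$, and in that case $T|_V$ is a bounded real-linear map.

\begin{lem}\label{l hump}
If $a\perp b$, then $N(a)\leq\kappa N(a+b)$. Moreover, $N$ is bounded on every
bounded sequence of mutually orthogonal elements.
\end{lem}

\begin{proof}
Let $m=\max\{N(a),N(b)\}$. Writing $2a$ and $2b$ as $(a+b)\pm(a-b)$, and applying
\eqref{eq M} to $a$ and $-b$, we get $2m\leq N(a+b)+\lambda m$.\smallskip

If the second assertion failed, there would be a bounded orthogonal sequence with
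$N(x_n)\geq4^n$. Put $x=\sum2^{-n}x_n$. As $2^{-n}x_n\perp x-2^{-n}x_n$, we would have
$2^n\leq\kappa N(x)$ for all $n$.
\end{proof}

The next lemma is the only place where we need $\lambda<\sqrt2$ rather than
$\lambda<2$.

\begin{lem}\label{l cone}
Let $X=\Phi(C_0(\Omega,\SS))$ be a cone in $E$.
\begin{enumerate}[{\rm $a)$}]
\item For each unitary $w\in\SS$ there is a unitary $w'\in\SS$, depending only on $w$,
such that
$$N(\Phi(hg\otimes w))\leq2\kappa N(\Phi(h\otimes w'))$$
for all real $h\in C_0(\Omega)$ and all continuous $g:\Omega\to[-1,1]$.
\item $T$ is continuous on $X$.
\item $\|T|_X\|\leq\gamma\|T|_Y\|$ for every corner $Y$ of $X$.
\end{enumerate}
\end{lem}

\begin{proof}
We suppress $\Phi$ from the notation.\smallskip

$a)$ Write $w=u\sigma_1u^t$ with $u$ unitary, and put $w'=uu^t$. The functions
$$P_\pm=\tfrac12\bigl(1+\sqrt{1-g^2}\,\sigma_3\pm g\sigma_1\bigr)$$
take values in the real symmetric projections. Thus $h\otimes w'$ is the orthogonal
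sum of $h\,uP_\pm u^t$ and $h\,u(1-P_\pm)u^t$. By Lemma \ref{l hump},
$N(h\,uP_\pm u^t)\leq\kappa N(h\otimes w')$. The difference of the two elements
$h\,uP_\pm u^t$ is $hg\otimes w$.\smallskip

$b)$ Let $(f_n)$ be a null sequence of real functions in $C_0(\Omega)$. Put
$h=\sup_n|f_n|^{1/2}\in C_0(\Omega)$. Then $f_n=hg_n$, with $g_n$ continuous and
$|g_n|\leq|f_n|^{1/2}$. Given $m\in\NN$, we can apply $a)$ to $mg_n$ for large $n$. This
shows that $N(f_n\otimes w)\to0$ for every unitary $w$. Since $\SS$ has a real basis of
unitaries, $T$ is continuous on $X$.\smallskip

$c)$ We may assume that $Y=C_0(\Omega)\otimes e_{22}$. Put $\nu=\|T|_X\|<\infty$ and
$\nu_0=\|T|_Y\|$.\smallskip

Let $w=uu^t$ be a unitary of $\SS$. Multiplying $u$ on the right by a real rotation
does not change $w$. The rotation through $\pi/2$ interchanges the columns of $u$ up
to sign. By continuity, we can therefore choose $u$ with all entries of modulus
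$1/\sqrt2$. Its columns $v_1,v_2$ give orthogonal minimal tripotents $e=v_1v_1^t$ and
$f=v_2v_2^t$ with $w=e+f$. If $v_1=(\alpha,\beta)^t$, then
$$e-2\beta^2e_{22}=
\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix}
\begin{pmatrix}1&1\\1&-1\end{pmatrix}
\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix}$$
has norm $1/\sqrt2$. The same applies to $f$. So each of $e,f$ is the sum of a matrix
of norm $1/\sqrt2$ and a unimodular multiple of $e_{22}$.\smallskip

Consider a finite sum $x=\sum_jh_j\otimes w_j$, where the $w_j$ are unitary and the
functions $0\leq h_j\leq1$ have disjoint supports. Split each $w_j=e_j+f_j$ as above.
Then $x$ is the orthogonal sum of $\sum h_j\otimes e_j$ and $\sum h_j\otimes f_j$, and
\eqref{eq M} gives
$$N(x)\leq\lambda\bigl(\nu/\sqrt2+\nu_0\bigr).$$
These elements $x$ norm the dual of $X$. Indeed, a functional is a regular
$\SS^*$-valued measure $\mu$. Its norm is the supremum of $\sum_j\|\mu(K_j)\|$ over
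finite families of disjoint compact sets, and each $\mu(K_j)$ attains its norm at a
unitary. By the Hahn--Banach theorem, the closed convex hull of the elements $x$ is
the unit ball of $X$. Hence $\nu\leq\lambda(\nu/\sqrt2+\nu_0)$, that is,
$\nu\leq\gamma\nu_0$.
\end{proof}

Combining Lemma \ref{l cone} with Lemmas \ref{l doubled} and \ref{l off diagonal}
gives two estimates:
\begin{align}
\|T|_{E(y)}\|&\leq\gamma\|T|_{E(b)}\|
&&\hbox{if $y$ is doubled with partner $b$},\label{eq transfer}\\
N(w)&\leq2\gamma\|T|_{E(b)}\|\,\|w\|
&&\hbox{if $a\perp b$ and }w\in\{E(a),E,E(b)\}.\label{eq transfer2}
\end{align}

\begin{lem}\label{l spread}
Let $y$ be doubled, and suppose that $T$ is bounded on $E(y)$. Then there is a
constant $C$ such that $N(\{y,d,v\})\leq C\|d\|\|v\|$ for all $d,v\in E$.
\end{lem}

\begin{proof}
We may assume that $\|y\|\leq1$. Put $y_1=y^{[1/3]}$. By Lemmas \ref{l square zero} and
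\ref{l doubled} and by \eqref{eq swap}, $y_1$ has a partner $b$ which is itself
doubled, with a partner in $E(y)$. By \eqref{eq transfer}, $T$ is bounded on
$E(b)$.\smallskip

Let $\|v\|\leq1/10$, and put $g=B(v,y_1)$ and $g'=B(y_1,v)$. Both operators are within
$1/4$ of the identity, and $g'$ preserves $E(y)$. By the Neumann series,
$y_2=g'^{-1}(y_1-Q(y_1)v)$ belongs to $E(y)$ and has norm at most $2$. For
$b'\in E(b)$, formula \eqref{eq inv} reads
$$g'^{-1}b'=b'+2\{y_2,v,b'\}+Q(y_2)Q(v)b'.$$
The first term lies in $E(b)$, the last lies in $E(y)$, and \eqref{eq transfer2}
applies to the middle one. Also $\|b'\|\leq2\|g'^{-1}b'\|$. Thus the norm of $T$ on
$E(g'^{-1}b)=g'^{-1}E(b)$ is at most a constant $C_1$ independent of $v$.\smallskip

By Proposition \ref{p ideal}, $g'^{-1}b$ is a partner of $gy_1$. So
\eqref{eq transfer} gives $N(B(v,y_1)y_1)\leq2\gamma C_1$. Since
$$4\{v,y_1,y_1\}=B(-v,y_1)y_1-B(v,y_1)y_1,$$
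the map $v\mapsto T\{v,y_1,y_1\}$ is bounded on $E$. The conclusion now follows from
the identity
$$\{y,d,v\}=2\{\{v,d,y_1\},y_1,y_1\}-Q(y_1)\{d,v,y_1\},$$
whose last term lies in $E(y)$.
\end{proof}

\begin{proposition}\label{p local}
$T$ is bounded on $E(y)$ for every doubled element $y$. Consequently, for each
$x\in R$ there is a constant $C_x$ such that
\begin{equation}\label{eq separate}
N(\{x,d,v\})\leq C_x\|d\|\|v\|\qquad(d,v\in E).
\end{equation}
\end{proposition}

\begin{proof}
Choose $s$ for $y$ as in Lemma \ref{l doubled}. Let $x\in E(y)$, and let $a=f(x)$ be a
cut-off of $x$. We first show that $T$ is bounded on $E(a)$.\smallskip

Take a second cut-off $a'$ of $x$ which equals $1$ on the support of $f$. Let $w$ be a
positive contraction in the JB$^*$-algebra $E(a)$, and put $x'=a'+w\in E(y)$. Then $x'$
is the orthogonal sum of $r(a)+w$ and $a'-r(a)$. For $h(t)=\min\{t,1\}$ and
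$g(t)=\max\{t-1,0\}$ we therefore have
$$h(x')=a',\qquad g(x')=w,\qquad hg=g,\qquad 0\leq g\leq1\ \hbox{ on }\Omega_{x'} .$$
Let $\Phi$ be the cone generated by the square-zero element $x'$ of $E(s)$. By the
formulas in Lemma \ref{l square zero}, the elements $\Phi(h\otimes m)$, $m\in\SS$, depend
only on $a'$ and $m$, and not on $w$. Moreover,
$$w=\tfrac12\Phi(hg\otimes1)+\tfrac12\Phi(hg\otimes\sigma_3).$$
Lemma \ref{l cone} $a)$, applied to the unitaries $1,\sigma_3,i1,i\sigma_3$, bounds
$N(w)$ and $N(iw)$ independently of $w$. So $T$ is bounded on $E(a)$.\smallskip

Now suppose that $T$ is unbounded on a closed inner ideal $U\subseteq E(y)$, and let
$n\in\NN$. Choose $x\in U$ with $\|x\|\leq1$ and $N(x)>n$. The subtriple $E_x$ lies in a
cone, so $T$ is continuous on it. Hence $N(x_\varepsilon)>n$ for some $\varepsilon>0$. Let
$a$ be a cut-off of $x$ at level $\varepsilon$. By the first part and Lemma
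\ref{l spread}, the map
$$v\mapsto T(v-B(a,a)v)=2T\{a,a,v\}-T\{a,Q(a)v,a\}$$
is bounded. By \eqref{eq cut}, $B(a,a)U\subseteq U\cap\{x_\varepsilon\}^\perp$. Thus $T$ is
unbounded on the closed inner ideal $U\cap\{x_\varepsilon\}^\perp$.\smallskip

If $T$ were unbounded on $E(y)$, repeating this step would produce an orthogonal
sequence in the unit ball on which $N$ is unbounded. This contradicts Lemma
\ref{l hump}. Finally, \eqref{eq separate} follows from Lemma \ref{l spread} by
additivity.
\end{proof}

\begin{thm}\label{t main}
Let $E$ be a JB$^*$-triple and let $T$ be an $M_\lambda$-map on $E$, with
$\lambda<\sqrt2$. Then $T$ is real-linear and bounded on $R(E)$. This applies, in
particular, to every additive orthogonality preserving map from $E$ into a
JB$^*$-triple.
\end{thm}

\begin{proof}
If $x\in R$ and $f\geq0$ vanishes near $0$, then $f(x)\in R$. Indeed,
$f(x)=\{g(x),g(x),x\}$ with $g=(f/t)^{1/2}$. For a closed inner ideal $U$, put
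$$\mu(U)=\sup\{N(Q(x)d):x\in R\cap U,\ d\in E,\ \|x\|\leq1,\ \|d\|\leq1\}.$$
We first prove that $\mu(E)<\infty$.\smallskip

Suppose that $\mu(U)=\infty$, and let $n\in\NN$. Choose $x,d$ as in the definition, with
$N(Q(x)d)>n$. By \eqref{eq separate} for $x$, we have $N(\{x,d,x_\varepsilon\})>n$ for some
$\varepsilon$. By \eqref{eq separate} for $x_\varepsilon$, there is $\delta<\varepsilon$ such that
$w=\{x_\varepsilon,d,x_\delta\}$ satisfies $N(w)>n$. Note that $\|w\|\leq1$ and
$w\in E(x_\delta)\subseteq U$.\smallskip

Let $a\in R\cap U$ be a cut-off of $x$ at level $\delta$, and put $B=B(a,a)$. We claim that
$$\Theta(v,d',v')=T\{v-Bv,d',v'\}$$
is separately continuous on $E^3$. For fixed $v$ we have $v-Bv\in R$, so
\eqref{eq separate} gives continuity in $d'$ and in $v'$. For fixed $d',v'$, write
$v-Bv=2\{a,a,v\}-\{a,Q(a)v,a\}$ and use the identity
$$L(v',d')\{a,c,c'\}=\{L(v',d')a,c,c'\}-\{a,L(d',v')c,c'\}+\{a,c,L(v',d')c'\}.$$
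The first entries on the right are fixed elements of $R$, so \eqref{eq separate} gives
continuity in $v$. By the uniform boundedness principle, $\Theta$ is a bounded
real-trilinear map.\smallskip

For $x'\in R\cap U$ we have $Bx'\in R\cap U\cap\{w\}^\perp$ by \eqref{eq cut}. Also
$\|B\|\leq4$, and
$$Q(x')d'=Q(Bx')d'+\{x'-Bx',d',x'+Bx'\}.$$
Hence $\mu(U)\leq16\mu(U\cap\{w\}^\perp)+5\|\Theta\|$, and so
$\mu(U\cap\{w\}^\perp)=\infty$. If $\mu(E)$ were infinite, repeating this step would
contradict Lemma \ref{l hump}.\smallskip

Put $C=2\mu(E)$. Polarisation gives
$$N(\{x,d,x'\})\leq C\|x\|\|d\|\|x'\|\qquad(x,x'\in R,\ d\in E).$$
The cube root of a doubled element is doubled. We therefore have
\begin{align}
N(y)&\leq C\|y\| &&\hbox{for doubled }y,\label{eq u1}\\
N(v-B(c,c)v)&\leq3C\|v\| &&\hbox{for }c,v\in R,\ \|c\|\leq1.\label{eq u2}
\end{align}
For $v\in R$ and $\varepsilon>0$ there is $c\in R$ with $\|c\|<1$ and
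$\|B(c,c)v\|<\varepsilon$. To see this, note that for real $f$ the element
$B(f(v),f(v))v$ corresponds to the function $(1-f^2)^2t$. So we can take $c$ to be a
cut-off of $v$ at a small level, multiplied by a number slightly less than
$1$.\smallskip

Now let $x=y_1+\dots+y_n$, with all $y_i$ doubled, and let $\varepsilon>0$. Choose
successively operators $B_i=B(c_i,c_i)$, with $c_i\in R$ and $\|c_i\|<1$, such that
$$\|B_0x\|<\varepsilon,\qquad\|B_iB_{i-1}\cdots B_0y_i\|<\varepsilon\quad(1\leq i\leq n).$$
Put $z_i=B_i\cdots B_0x\in R$, so that $\|z_i\|\leq4^i\varepsilon$. Each $B_i$ is invertible.
By Proposition \ref{p ideal}, $z_n$ is thus a sum of $n$ doubled elements, each of norm
at most $4^n\varepsilon$. From \eqref{eq u1} and \eqref{eq u2} we obtain
$$N(x)\leq N(x-z_0)+\sum_{i=1}^nN(z_{i-1}-z_i)+N(z_n)\leq3C\|x\|+4n4^nC\varepsilon .$$
Since $n$ does not depend on $\varepsilon$, we conclude that $N(x)\leq3C\|x\|$.
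\end{proof}

\section{Orthogonality preservers on general JB$^*$-triples}

To show that Theorem \ref{t main} accounts for all automatic continuity, we need a
supply of orthogonality preserving functionals. Call an invariant subspace
$P\supseteq R$ \emph{prime} if $a\perp b$ implies that $a\in P$ or $b\in P$. We allow $P=E$.
Every linear functional vanishing on a prime subspace preserves orthogonality, as in
the commutative theory of \cite{BW}.\smallskip

Let $\langle V\rangle$ be the smallest invariant subspace containing $V$. The following
lemma is in the spirit of the elementwise characterisations of primeness for Jordan
systems \cite{ACLM}.

\begin{lem}\label{l product}
If $a\perp b$, then $\{\langle E(a)\rangle,E,\langle E(b)\rangle\}\subseteq R$.
\end{lem}

\begin{proof}
Put $U=E(a)$ and
$$V=\{v\in E:\{U,E,v\}+\{U,v,E\}+\{v,U,E\}\subseteq R\}.$$
By Lemma \ref{l off diagonal}, $E(b)\subseteq V$. We show that $V$ is invariant.\smallskip

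Let $v\in V$ and $w=\{u_1,u_2,c\}$, with $u_1,u_2\in U$ and $c\in E$. Adding the two
expansions of a commutator provided by \eqref{eq J}, we get
\begin{align*}
L(w,v)&=L(c,\{u_2,u_1,v\})-L(\{c,v,u_1\},u_2)+L(u_1,\{v,c,u_2\}),\\
L(v,w)&=L(\{u_2,u_1,v\},c)+L(\{v,c,u_2\},u_1)-L(u_2,\{c,v,u_1\}).
\end{align*}
For $x\in E$, identity \eqref{eq QQ} gives
$$\{v,x,w\}=\{v,\{x,c,u_2\},u_1\}-\{u_1,x,\{v,u_2,c\}\}+\{\{v,x,u_1\},u_2,c\}.$$
Since $R$ is an ideal, the three inclusions defining $V$ remain true when $U$ is
replaced by $W=\operatorname{span}\{U,U,E\}$.\smallskip

Let $D=L(c,d)$ and $D'=L(d,c)$. Every element of $U$ is a cube $\{u,u,u\}$ with
$u\in U$. Hence $U\subseteq W$, and
$$D\{u,u,u\}=2\{u,u,Du\}-Q(u)D'u\in W .$$
Thus $DU$, and likewise $D'U$, is contained in $W$. For $u\in U$ and $x\in E$, the Jordan
identity now shows that the elements
\begin{align*}
\{u,x,Dv\}&=D\{u,x,v\}-\{Du,x,v\}+\{u,D'x,v\},\\
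\{u,Dv,x\}&=-D'\{u,v,x\}+\{D'u,v,x\}+\{u,v,D'x\},\\
\{Dv,u,x\}&=D\{v,u,x\}+\{v,D'u,x\}-\{v,u,Dx\}
\end{align*}
belong to $R$. So $Dv\in V$, as required.\smallskip

It follows that the subspace $\{u\in E:\{u,E,\langle E(b)\rangle\}\subseteq R\}$ contains
$U$. It is invariant by the Jordan identity, so it contains $\langle U\rangle$.
\end{proof}

The second part of the next lemma uses the device which shows that a C$^*$-algebra is
never a radical extension of a proper ideal (compare \cite[\S4]{GT}).

\begin{lem}\label{l prime}
If $x$ belongs to every prime subspace, then $x^{[m]}\in R$ for some odd $m\in\NN$. If
$E_x$ is contained in every prime subspace, then $x\in R$.
\end{lem}

\begin{proof}
Suppose that no odd power of $x$ lies in $R$. By Zorn's lemma, there is an invariant
subspace $P\supseteq R$ which is maximal among those containing no odd power of $x$.
Suppose that $a\perp b$ and $a,b\notin P$. By maximality, there are odd $m,m'$ with
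$x^{[m]}\in P+\langle E(a)\rangle$ and $x^{[m']}\in P+\langle E(b)\rangle$. Lemma
\ref{l product} gives
$$x^{[m+m'+1]}=\{x^{[m]},x,x^{[m']}\}\in P,$$
which is impossible. Thus $P$ is prime, and $x\notin P$.\smallskip

For the second assertion, let $h(t)=1/\log(e+1/t)$. By the first part, $h(x)^{[m]}\in R$
for some $m$. The function $g=(t/h^m)^{1/2}$ tends to zero at $0$, and
$x=\{g(x),g(x),h(x)^{[m]}\}\in R$.
\end{proof}

We state the two criteria for an arbitrary subtriple $X$ of $E$. Taking $X=E$ gives
statements $(1)$ and $(2)$ of the introduction.

\begin{thm}\label{t additive}
For a subtriple $X$ of a JB$^*$-triple $E$, the following are equivalent.
\begin{enumerate}[{\rm $a)$}]
\item $X\subseteq R(E)$.
\item Every $M_\lambda$-map on $E$ with $\lambda<\sqrt2$ is continuous on $X$.
\item Every additive orthogonality preserving map from $E$ into a JB$^*$-triple is
continuous on $X$.
\item Every orthogonality preserving linear functional on $E$ vanishes on $X$.
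\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{t main} gives $a)\Rightarrow b)$, and $b)\Rightarrow c)$ is clear.\smallskip

Suppose that an orthogonality preserving linear functional $\varphi$ does not vanish at
some $x\in X$. Let $\psi:\CC\to\CC$ be additive and discontinuous. Then $\psi\varphi$ is
additive, preserves orthogonality, and is discontinuous on $\CC x$. This proves
$c)\Rightarrow d)$.\smallskip

If $d)$ holds, every prime subspace contains $X$, and Lemma \ref{l prime} gives $a)$.
\end{proof}

\begin{thm}\label{t linear}
For a subtriple $X$ of a JB$^*$-triple $E$, the following are equivalent.
\begin{enumerate}[{\rm $a)$}]
\item $X\cap R(E)$ is closed and has finite codimension in $X$.
\item Every real-linear $M_\lambda$-map on $E$ with $\lambda<\sqrt2$ is continuous on $X$.
\item Every linear orthogonality preserving map from $E$ into a JB$^*$-triple is
continuous on $X$.
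\item Every orthogonality preserving linear functional on $E$ is continuous on $X$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{t main} gives $a)\Rightarrow b)$, and $b)\Rightarrow c)\Rightarrow d)$ is clear.
Assume $d)$, and let $P$ be prime. A linear functional on $X$ which vanishes on $X\cap P$
extends to one on $E$ which vanishes on $P$, and is therefore continuous. Hence
$X\cap P$ is closed and has finite codimension in $X$.\smallskip

Let $X_0$ be the intersection of $X$ with all the prime subspaces. It is a (closed)
subtriple, so $X_0\subseteq R$ by Lemma \ref{l prime}. Thus $X_0=X\cap R$.\smallskip

Suppose that $X_0$ has infinite codimension in $X$. Then there are prime subspaces
$P_n$, and linear functionals $\varphi_n$ vanishing on $P_n$, whose restrictions to $X$ are
linearly independent. For a free ultrafilter $\mathcal U$ on $\NN$, the subspace
$$P=\bigl\{v\in E:\{n:v\in P_n\}\in\mathcal U\bigr\}$$
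is prime. Hence $Z=X\cap P$ is closed and has finite codimension in $X$. For every $m$,
the Banach space $Z$ is the union of the closed subspaces $Z\cap\ker\varphi_n$ with
$n\geq m$. By Baire's theorem, infinitely many $\varphi_n$ vanish on $Z$. This contradicts
their linear independence on $X$.
\end{proof}

\begin{rem}\label{r kernel}
The argument for $c)\Rightarrow d)$ in Theorem \ref{t additive} shows that $R$ lies in the
common kernel of the orthogonality preserving linear functionals. By Lemma
\ref{l prime}, each element of that kernel has an odd power in $R$, and the two spaces
contain the same subtriples. We have not proved that they always coincide; none of the
results above depends on this.
\end{rem}

\section{Orthogonality preservers on JBW$^*$-triples and weakly compact JB$^*$-triples}

A non-zero JB$^*$-triple has \emph{rank one} if it contains no two non-zero orthogonal
elements. Such triples are the Hilbert spaces $L(H,\CC)$. We begin by identifying the
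closure of $R$.

\begin{proposition}\label{p closure}
$\overline{R(E)}$ is the intersection of the closed ideals $P$ for which $E/P$ has rank
one. In particular, $R(E)$ is dense if and only if $E$ has no rank-one quotient.
\end{proposition}

\begin{proof}
Suppose that $E/P$ has rank one and that $y=Q(z)b\perp b$. Then $y\in P$ or $b\in P$, and
in both cases $y\in P$. So $\overline R\subseteq P$.\smallskip

Conversely, let $\|x+\overline R\|=1$. By Zorn's lemma, there is a closed ideal
$P\supseteq R$ which is maximal subject to $\|x+P\|=1$. Suppose that $a\perp b$ and
$a,b\notin P$. The closures $I_1,I_2$ of $P+\langle E(a)\rangle$ and $P+\langle E(b)\rangle$
are ideals, and $\|x+I_j\|<1$ by maximality. Lemma \ref{l product} gives
$\{I_1,E,I_2\}\subseteq P$. Taking cube roots, we see that $I_1\cap I_2=P$. Thus $E/P$
embeds isometrically in $E/I_1\oplus^\infty E/I_2$, a contradiction. So $P$ is
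prime.\smallskip

If $E/P$ contained two non-zero orthogonal elements, the set $\Omega_{v+P}$ would have at
least two points for some $v\in E$. Suitable functions $f,g$ with disjoint supports
would then give orthogonal elements $f(v),g(v)$ outside $P$. Hence $E/P$ has rank one.
\end{proof}

A JBW$^*$-triple is of \emph{type I$_1$} if it has a complete tripotent whose Peirce
$2$-space is associative. A Cartan factor is of type I$_1$ exactly when it has rank
one. So an atomic JBW$^*$-triple has no type I$_1$ summand exactly when it has no
rank-one factor. Weakly compact JB$^*$-triples are the $c_0$-sums of elementary
JB$^*$-triples \cite{BuChu}.

\begin{thm}\label{t classes}
Let $E$ be one of the following:
\begin{enumerate}[{\rm $a)$}]
\item a JB$^*$-triple with a complete tripotent and no rank-one quotient, for instance a
unital JB$^*$-algebra or C$^*$-algebra without characters;
\item a JBW$^*$-triple with no non-zero type I$_1$ summand, for instance an atomic
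JBW$^*$-triple with no rank-one factor;
\item a weakly compact JB$^*$-triple with no rank-one summand.
\end{enumerate}
Then $R(E)=E$. Hence every additive orthogonality preserving map from $E$ into a
JB$^*$-triple, and every $M_\lambda$-map on $E$ with $\lambda<\sqrt2$, is real-linear and
continuous.
\end{thm}

\begin{proof}
If $e$ is a complete tripotent, then $L(e,e)$ is surjective. In $a)$ and $b)$ it is
therefore enough to show that such a tripotent $e$ lies in $R$.\smallskip

$a)$ By Proposition \ref{p closure}, $R$ is dense. Since $P_2(e)=Q(e)^2$ preserves $R$, there
is $x\in R\cap E_2(e)$ with $\|x-e\|<1$. This element is invertible in $E_2(e)$, so
$e\in Q(x)E\subseteq R$.\smallskip

$b)$ Let $e$ be a complete tripotent. Intersection with $E_2(e)$ is a bijection between
the weak$^*$ closed ideals of $E$ and those of $E_2(e)$ \cite[Theorem 4.2]{Ho}. Thus the
JBW$^*$-algebra $E_2(e)$ has no associative summand. We use the halving lemma on its part
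without type I summand, and the decomposition of the rest into parts of type I$_n$ with
$n\geq2$ \cite[\S\S5.2, 5.3]{HS}. On each of the latter, the unit is a sum of $n$ projections
which are pairwise exchanged by symmetries, and we arrange these in two equal groups
with at most one left over. This gives $e=p_1+p_2+p_3$, where each projection $p_i$ is
exchanged by a symmetry $s_i$ with a projection $q_i\perp p_i$. Then $p_i=Q(s_i)q_i$ is
doubled, so $e\in R$.\smallskip

$c)$ Each $x\in E$ is a sum $\sum\mu_ne_n$, where the $e_n$ are mutually orthogonal minimal
tripotents and the $\mu_n>0$ form a finite or null sequence \cite[Remark 4.6]{BuChu}. In
each elementary summand, arrange the $e_n$ lying there in pairs, with at most one left
over. Let $x_1,x_2,x_3$ be the parts of the series formed by the first members, the second
members and the leftovers.\smallskip

Fix one of these parts, $x_j=\sum_{n\in J}\mu_ne_n$. Every summand has rank at least two. So
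for $n\in J$ we can choose a minimal tripotent $f_n$ in the same summand as $e_n$, in such a
way that all the $e_n,f_n$ with $n\in J$ are mutually orthogonal. The space $E_2(e_n+f_n)$ is
a JBW$^*$-algebra factor of type I$_2$. It contains a symmetry $z_n$ with $Q(z_n)f_n=e_n$. Put
$$z=\sum_{n\in J}\mu_n^{1/3}z_n,\qquad b=\sum_{n\in J}\mu_n^{1/3}f_n .$$
Then $x_j=Q(z)b\perp b$. Hence $x\in R$.\smallskip

The last assertion follows from Theorem \ref{t main}.
\end{proof}

None of the three exclusions can be dropped. Every additive map on a rank-one triple
preserves orthogonality, so a rank-one quotient always produces a discontinuous additive
preserver. A non-zero type I$_1$ summand has such a quotient: a representation with
weak$^*$ dense range in a Cartan factor \cite{FR} sends the defining tripotent to a complete
tripotent with associative Peirce $2$-space.\smallskip

For bijections, rank-one summands can be allowed. The next result contains Theorems 4.11
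and 5.2 of \cite{BGP2}, because biorthogonality preserving linear maps are injective.

\begin{cor}\label{c bijection}
Let $E$ be an atomic JBW$^*$-triple or a weakly compact JB$^*$-triple, and let $T$ be an
additive orthogonality preserving bijection from $E$ onto a JB$^*$-triple $F$. Then
$E=E_0\oplus^\infty H_1\oplus^\infty\dots\oplus^\infty H_n$, where $n\geq0$, the $H_i$ are rank-one
factors, and $T$ is continuous on $E_0$. If $T$ is linear and $E$ has no infinite
dimensional rank-one summand, then $T$ is continuous.
\end{cor}

\begin{proof}
Let $\mathcal G$ consist of the rank-one factors of $E$ together with the sum $E'$ of the
other factors. By Theorem \ref{t classes}, $T$ is bounded on $E'$. By Lemma \ref{l hump},
the norms $\|T|_G\|$, $G\in\mathcal G$, are uniformly bounded once finitely many rank-one
factors $H_1,\dots,H_n$ are omitted. Let $E_0$ be the annihilator of these factors.\smallskip

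For $G\in\mathcal G$ we have $F=T(G)+T(G^\perp)$ and $T(G)\perp T(G^\perp)$. Let $y=y_1+y_2$ be
decomposed accordingly. If $y\perp T(G^\perp)$, then $y_2\perp y_2$, and so $y_2=0$. Thus $T(G)$
is the annihilator of $T(G^\perp)$, and vice versa. Both are therefore subtriples, and the
projection $\pi_G$ of $F$ onto $T(G)$ is a triple homomorphism. It satisfies
$\pi_G(Tx)=Tx_G$, where $x_G$ is the component of $x$ in $G$. The maps $\pi_G$ separate the
points of $F$, so they define an isometric embedding into an $\ell_\infty$-sum. Hence
$\|Tx\|=\sup_G\|Tx_G\|$, and $T$ is bounded on $E_0$. The last assertion is now immediate.
\end{proof}

\begin{rem}\label{r sharp}
The constant $\sqrt2$ is sharp, even for linear maps on a Cartan factor of rank two. Let
$H$ be an infinite dimensional Hilbert space and $E=L(\CC^2,H)$, so that $R(E)=E$. Choose
a discontinuous linear map $S:H\to H$. Let $Tx=Sx$, regarded as an element of the Hilbert
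space of Hilbert--Schmidt operators from $\CC^2$ to $H$. If $a,b$ are non-zero and
orthogonal, there is an orthonormal basis $\xi_1,\xi_2$ of $\CC^2$ with $a\xi_2=b\xi_1=0$.
Therefore
$$\|T(a+b)\|^2=\|Ta\|^2+\|Tb\|^2 .$$
So $T$ is a discontinuous $M_{\sqrt2}$-map.
\end{rem}

\begin{rem}\label{r nonunital}
For general JB$^*$-triples, the absence of rank-one quotients does not suffice, so the
complete tripotent cannot be omitted from Theorem \ref{t classes} $a)$. Using algebras
constructed by L. Robert and M. R{\o}rdam \cite{RR}, N. Ozawa found a non-unital
C$^*$-algebra $A$ without characters in which the algebraic ideal $I$ generated by the
commutators is proper (see \cite[\S4]{GT}).\smallskip

Let $y\in A$ be doubled. By Lemma \ref{l doubled}, $y_1=y^{[1/3]}$ can be written as $zb^*z$
with $b\perp y_1$. Modulo $I$ we have
$$y=zb^*z\,y_1^*y_1\equiv z^2y_1^*\,b^*y_1=0 .$$
Thus $R(A)\subseteq I\neq A$, while $R(A)$ is dense by Proposition \ref{p closure}. By Theorem
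\ref{t linear}, $A$ carries a discontinuous orthogonality preserving linear functional.
\end{rem}

\end{document}
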